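\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{clm}[thm]{Claim}
\def\RT{\mathrm{RT}}
\def\cF{\mathscr F}
\def\cG{\mathscr G}
\def\cA{\mathscr A}
\let\eps=\varepsilon
\let\phi=\varphi
\let\rho=\varrho
\let\theta=\vartheta

\begin{document}

\title{The Ramsey-Tur\'an problem for arbitrary graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05C35, 05C55, 03D35}
\keywords{Ramsey-Tur\'an problem, independence ratio, undecidability}

\begin{abstract}
A problem of Vera T.~S\'os asks for the largest edge density $f_H(\delta)$ of a large $n$-vertex graph that contains neither a given graph $H$ nor an independent set of size $\delta n$. For cliques and small $\delta$ it was solved by L\"uders and Reiher. We prove that for arbitrary graphs it has no algorithmic solution: no algorithm, given $H$ and $\eps>0$, computes $f_H(1/2491)$ to within $\eps$. Letting $\delta$ be small in terms of $H$ does not help, for there are graphs satisfying
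\[
f_H(\delta)=\tfrac{46}{47}+\beta_H\delta
\]
for all sufficiently small $\delta$ whose coefficients $\beta_H$ cannot be approximated by any algorithm.
\end{abstract}

\maketitle

\section{Introduction}

Tur\'an~\cite{Tu} asked how many edges a graph on $n$ vertices can have without containing a given graph $H$, and he answered this question for cliques. At the level of edge densities the general case turned out to be no more complicated. By the theorem of Erd\H{o}s, Stone, and Simonovits~\cite{ESt,ESi} the extremal density is $1-1/(\chi(H)-1)$, so it can be read off from the chromatic number of $H$.

The graphs attaining this density have very large independent sets. Ramsey's theorem~\cite{Ra} says that large independent sets cannot be avoided altogether in $H$-free graphs, but it leaves room for making them much smaller. This led S\'os to study the maximum number $\RT(n,m,H)$ of edges in an $H$-free graph $G$ on $n$ vertices with $\alpha(G)<m$ (taken to be zero if there is no such graph). The survey~\cite{SS} describes the theory that grew out of her question. We are concerned with the \emph{Ramsey-Tur\'an density function} and its limit at zero,
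\[
f_H(\delta)=\limsup_{n\to\infty}\frac{\RT(n,\delta n,H)}{n^2/2}
\qquad\text{and}\qquad
\rho(H)=\lim_{\delta\to0}f_H(\delta)\,.
\]
In all cases where we determine $f_H(\delta)$, the upper limit is a limit.

For cliques, $\rho$ was determined in work of Erd\H{o}s and S\'os~\cite{ES}, Szemer\'edi~\cite{Sz}, Bollob\'as and Erd\H{o}s~\cite{BE}, and Erd\H{o}s, Hajnal, S\'os, and Szemer\'edi~\cite{EHSS}. After Fox, Loh, and Zhao~\cite{FLZ} had shown $f_{K_4}(\delta)=\frac14+\Theta(\delta)$, L\"uders and Reiher~\cite{LR} obtained the exact formulae
\begin{equation}\label{eq:LR}
f_{K_{2r+1}}(\delta)=\tfrac{r-1}{r}+\delta
\qquad\text{and}\qquad
f_{K_{2r}}(\delta)=\tfrac{3r-5}{3r-2}+\delta-\delta^2
\end{equation}
for $\delta$ sufficiently small in terms of $r$.

The natural next step is to pass from cliques to arbitrary graphs, as Erd\H{o}s, Stone, and Simonovits did for Tur\'an's problem. Upper bounds on $\rho(H)$ in terms of partitions of $H$ into forests are given in~\cite{EHSS}, and the search for a general theorem is discussed in~\cite{SS,BL}. Our main result shows that S\'os's problem has no general solution, even if $\delta$ is fixed and an approximate answer is accepted.

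\begin{thm}\label{thm:fixed}
Let $r\ge47$ be an integer and $\delta=\frac1{53r}$. There is no algorithm which, given a graph $H$ and a rational $\eps>0$, computes $f_H(\delta)$ to within $\eps$.
\end{thm}

One might still hope to extend~\eqref{eq:LR}, where $\delta$ is allowed to be small in terms of the forbidden graph. This is impossible as well, even for graphs whose density function is linear near zero and has a known constant term.

\begin{thm}\label{thm:slope}
For every $r\ge47$ there are computable sequences of graphs $H_i$ and of rationals $\delta_i>0$, as well as real numbers $\beta_i$, such that
\[
f_{H_i}(\delta)=\tfrac{r-1}{r}+\beta_i\delta\qquad\text{whenever }0<\delta\le\delta_i\,,
\]
but no algorithm, given $i$ and a rational $\eps>0$, computes $\beta_i$ to within $\eps$.
\end{thm}

We stress that the graphs in Theorem~\ref{thm:slope} satisfy $\rho(H_i)=\frac{r-1}r$. Whether the single number $\rho(H)$ can be computed from $H$ is not settled by our methods.

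Both theorems rest on an exact extremal result. By a \emph{$\Delta$-family} we mean a finite set $\cF$ of connected graphs, each with at least one edge, that consists of the star $K_{1,\Delta+1}$ and of graphs with maximum degree at most $\Delta$. For such a family we put
\[
\beta(\cF)=\sup\Bigl\{\frac{v(L)}{\alpha(L)}\colon L\text{ is a nonempty $\cF$-free graph}\Bigr\}\,.
\]
This is the reciprocal of the infimal independence ratio of $\cF$-free graphs, and it lies between $1$ and $\Delta+1$. Every such quantity is encoded in the density function of a single graph.

\begin{thm}\label{thm:transfer}
Given integers $\Delta\ge1$ and $r\ge\Delta+3$ and a $\Delta$-family $\cF$, one can compute a graph $H$ and a rational $\delta_0>0$ such that the following holds for $\beta=\beta(\cF)$.
\begin{enumerate}[label=\upshape(\roman*)]
\item If $0<\delta\le\delta_0$, then $f_H(\delta)=\frac{r-1}{r}+\beta\delta$.
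\item If $\beta\delta\ge\frac1{2r}$, then $f_H(\delta)=\frac{2r-1}{2r}$.
\item From $H$ and a rational $\eta>0$ one can compute a rational $\eps>0$ such that $\beta\delta\le\frac1{2r}-\eta$ implies $f_H(\delta)\le\frac{2r-1}{2r}-\eps$.
\end{enumerate}
\end{thm}

The other half of the argument shows that $\beta(\cF)$ can encode the halting problem.

\begin{thm}\label{thm:beta}
There is an algorithm which, given a Turing machine, outputs a $44$-family $\cF$ and a rational $\lambda>0$ such that $\beta(\cF)=\frac{53}2$ if the machine halts and $\beta(\cF)\le\frac{53}2-\lambda$ otherwise.
\end{thm}

The source of undecidability here is the theorem of Bowen, Chapman, Lubotzky, and Vidick~\cite{BCLV,BCV} with which they refuted the Aldous-Lyons conjecture. Lyons, Terlov, and Vidny\'anszky~\cite{LTV} applied that work to local statistics of bounded degree graphs, for which an earlier undecidability result is due to Cs\'oka~\cite{Cs}. In dense extremal combinatorics, Hatami and Norine~\cite{HN} proved the undecidability of linear inequalities between homomorphism densities, and Li and Liu~\cite{LL} exhibited undecidability phenomena in hypergraph Tur\'an theory. Theorem~\ref{thm:fixed} concerns the edge density of ordinary graphs with one forbidden subgraph. Without the condition on independent sets this density is given by the Erd\H{o}s-Stone-Simonovits formula.

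\subsection*{Organisation}
In Section~\ref{sec:lower} we define $H$ and prove the lower bounds in Theorem~\ref{thm:transfer}. The upper bounds for its parts (ii) and (iii) are obtained in Section~\ref{sec:large}, and the upper bound for part (i) in Section~\ref{sec:small}. Section~\ref{sec:comp} proves Theorem~\ref{thm:beta} and deduces Theorems~\ref{thm:fixed} and~\ref{thm:slope}.

\section{The lower bounds}\label{sec:lower}

Until the end of Section~\ref{sec:small} we fix $\Delta$, $r$, and $\cF=\{F_1,\dots,F_k\}$ as in Theorem~\ref{thm:transfer}, where $F_1=K_{1,\Delta+1}$. We write $G\vee G'$ for the join of two graphs and $tG$ for the disjoint union of $t$ copies of $G$. Set
\[
\beta=\beta(\cF)\,,\quad M=2\Delta+1\,,\quad N=(\Delta+1)^2\,,\quad\text{and}\quad D_i=K_1\vee MF_i\ \text{ for }i\in[k]\,.
\]

\subsection{The forbidden graph}
We want $H$ to have $k$ different partitions into $r$ classes, the $i^{\text{th}}$ of which would be a partition into forests were it not for a copy of $D_i$. The construction is modelled on the $k^{\text{th}}$ tensor power of $K_r$, whose only $r$-colourings come from its coordinates by a theorem of Greenwell and Lov\'asz~\cite{GL}.

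Every vertex of $H$ has an \emph{address} in $[r]^k$. Two addresses are \emph{opposite} if they differ in all coordinates. We take the following disjoint pieces.
\begin{enumerate}[label=\upshape(\alph*)]
\item For each address $x$ there is a forest $S_x$ consisting of $r^2N$ stars with $rN$ leaves each. All its vertices have the address $x$.
\item For each ordered pair $(x,x')$ of opposite addresses, each $j\in[k]$, and all vertices $u$ of $S_x$ and $v$ of $S_{x'}$ there is a new vertex, called a \emph{connector}, which is joined to $u$ and $v$. Its address arises from $x'$ by replacing $x'_j$ with $x_j$.
\item For each $i\in[k]$ there is a copy of $D_i$, with a fixed proper colouring $c_i$ using colours from $[\Delta+2]$. The address of a vertex $w$ of this copy has the entry $1$ in coordinate $i$ and the entry $c_i(w)$ in all other coordinates.
\end{enumerate}
Finally, we join any two vertices with opposite addresses. The resulting graph $H$ is connected and contains triangles. Put $h=v(H)$.

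\begin{fact}\label{fact:partition}
For every $i\in[k]$ there is a partition of $V(H)$ into $r$ classes such that the first class induces the disjoint union of $D_i$ and a forest, while each other class induces a forest. In particular, $H$ can be partitioned into $r$ forests and one vertex.
\end{fact}

\begin{proof}
Classify the vertices by the $i^{\text{th}}$ entry of their address. Vertices with opposite addresses are separated, and each connector is in the same class as exactly one of its two designated neighbours. The copy of $D_i$ lies in the first class, and for $j\ne i$ no edge of the copy of $D_j$ lies within a class. For the last statement take $i=1$ and remove the apex of $D_1$.
\end{proof}

The number $\beta$ enters the upper bounds in the following way.

\begin{fact}\label{fact:packing}
If a graph has independence number at most $m$ and more than $\beta m+h$ vertices, then it contains $MF_i$ for some $i\in[k]$.
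\end{fact}

\begin{proof}
Remove copies of members of $\cF$ for as long as possible. If no $F_i$ is removed $M$ times, then at most $\sum_i Mv(F_i)\le h$ vertices are lost. The remaining graph is $\cF$-free and thus has at most $\beta m$ vertices, which is a contradiction.
\end{proof}

\subsection{Tame graphs}
Call a graph \emph{tame} if the neighbourhood of no vertex contains $\Delta+1$ disjoint copies of one member of $\cF$. Subgraphs of tame graphs are tame, and so are triangle-free graphs. Let $R[L]$ denote the graph obtained from $R$ by replacing each vertex with a copy of $L$ and each edge with a complete bipartite graph.

\begin{fact}\label{fact:tame}
If $R$ is triangle-free and $L$ is $\cF$-free, then $R[L]$ is tame.
\end{fact}

\begin{proof}
The neighbourhood of a vertex consists of at most $\Delta$ vertices from its own copy of $L$ and of further copies of $L$ with no edges between them. As the members of $\cF$ are connected, each of their copies in this neighbourhood uses one of those $\Delta$ vertices.
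\end{proof}

\begin{prop}\label{prop:tame}
The vertex set of $H$ cannot be partitioned into $r$ sets inducing tame graphs. Consequently, every join of $r$ tame graphs is $H$-free.
\end{prop}

\begin{proof}
Suppose that $V(H)$ is coloured with $r$ colours and that all colour classes are tame. For every address $x$ the box principle gives $N$ disjoint stars in $S_x$, with $N$ leaves each, whose centres share a colour $a(x)$ and whose leaves share a colour $b(x)$. For a colour $a$ let $\phi_a(x)\in\{0,1,2\}$ count how often $a$ occurs in the pair $(a(x),b(x))$. Notice that $S_x$ has at least $N$ vertices of colour $a$ whenever $\phi_a(x)\ge1$.

If $w$ has colour $a$ and the addresses $x^1,\dots,x^t$ are opposite to each other and to the address of $w$, then
\begin{equation}\label{eq:one}
\phi_a(x^1)+\dots+\phi_a(x^t)\le1\,.
\end{equation}
Otherwise the neighbours of $w$ with colour $a$ would span $NK_{1,N}$ or $K_{N,N}$, and both of these graphs contain $(\Delta+1)F_1$.

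A \emph{frame} is a set of $r$ mutually opposite addresses. Any set of mutually opposite addresses extends to a frame. The sum of $\phi_a$ over a frame is at most $2$. Indeed, if it were at least $3$, we could apply~\eqref{eq:one} to a vertex of colour $a$ at an address of the frame where $\phi_a$ takes its least positive value. Since $\sum_a\phi_a(x)=2$ for every $x$, it follows that
\begin{equation}\label{eq:frame}
\text{each $\phi_a$ has the sum $2$ over each frame.}
\end{equation}

For $j\in[k]$ and $t\in[r]$ we call the set $\Sigma(j,t)=\{x\colon x_j=t\}$ a \emph{slice}.

\begin{clm}\label{clm:slices}
Each $\phi_a$ is the sum of the indicator functions of two (possibly equal) slices.
\end{clm}

\begin{proof}
Fix a coordinate $j$ and distinct $s,t\in[r]$. For $z\in[r]^{k-1}$ let $(z;s)$ arise by inserting $s$ in position $j$, and put $g(z)=\phi_a(z;s)-\phi_a(z;t)$. If $z$ and $z'$ differ in all coordinates, then $(z;s)$ and $(z';t)$ lie in a frame, and replacing them with $(z;t)$ and $(z';s)$ gives another frame. So~\eqref{eq:frame} yields $g(z)=g(z')$. As $r\ge3$, any two tuples differ everywhere from some third one, and thus $g$ is constant.

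Hence $\phi_a(x)=c+\sum_j\psi_j(x_j)$ for integer-valued functions $\psi_j$ with minimum $0$ and $c=\min\phi_a\ge0$. Summing over the frame of constant addresses we get $rc+\sum_{j,t}\psi_j(t)=2$. This forces $c=0$ and proves the claim.
\end{proof}

We say that the colour $a$ \emph{owns} these two slices. The $2r$ slices obtained from all colours cover every address exactly twice, so the multiplicity of $\Sigma(j,t)$ among them does not depend on $t$. Therefore there are coordinates $j$ and $j'$, possibly equal, such that these slices are
\[
\Sigma(j,1),\dots,\Sigma(j,r),\ \Sigma(j',1),\dots,\Sigma(j',r)\,.
\]
Moreover,~\eqref{eq:one} and~\eqref{eq:frame} show that
\begin{equation}\label{eq:own}
\text{the colour of every vertex owns a slice containing the address of that vertex.}
\end{equation}

\begin{clm}\label{clm:Z}
Let $Z$ be a set of vertices of colour $a$ whose addresses avoid one of the slices owned by $a$ and use fewer than $r$ values in each coordinate. Then $H[Z]$ has maximum degree at most $\Delta$ and contains no $(\Delta+1)F_i$.
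\end{clm}

\begin{proof}
The avoided slice contains an address opposite to all addresses occurring in $Z$. So $Z$ has $N$ common neighbours of colour $a$, and tameness gives the second assertion. A vertex of degree greater than $\Delta$ in $H[Z]$ would have a copy of $K_{\Delta+1,N}\supseteq(\Delta+1)F_1$ of colour $a$ in its neighbourhood.
\end{proof}

\emph{First case: $j=j'$.} Consider the copy of $D_j$, whose addresses lie in $\Sigma(j,1)$ and use at most $\Delta+2<r$ values in each coordinate. Let $a$ and $b$ be the owners of the two occurrences of this slice. By~\eqref{eq:own} only these colours appear on $D_j$, and by tameness $D_j$ is not monochromatic. So $a\ne b$, and each of the two colours owns a further slice, which is disjoint from $\Sigma(j,1)$. Say the apex has colour $a$. By Claim~\ref{clm:Z} at most $\Delta$ other vertices of $D_j$ have this colour. Thus at least $M-\Delta=\Delta+1$ copies of $F_j$ are entirely coloured $b$, contrary to Claim~\ref{clm:Z}.

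\emph{Second case: $j\ne j'$.} Now each of the $2r$ slices has exactly one owner. We choose opposite addresses $x$ and $x'$ as follows. Put $x_j=1$, let $a$ be the owner of $\Sigma(j,1)$, and let $\Sigma_a$ be its other slice. Pick distinct $x_{j'}$ and $x'_{j'}$ such that neither $\Sigma(j',x_{j'})$ nor $\Sigma(j',x'_{j'})$ is $\Sigma_a$. The owner $b$ of $\Sigma(j',x'_{j'})$ then differs from $a$, and we call its other slice $\Sigma_b$. Pick $x'_j\ne1$ with $\Sigma(j,x'_j)\ne\Sigma_b$, and fill in the remaining coordinates so that $x$ and $x'$ are opposite.

Let $y$ arise from $x'$ by replacing $x'_j$ with $1$. Our choices ensure $x,y\notin\Sigma_a$ and $x',y\notin\Sigma_b$. Take $N$ vertices of colour $a$ in $S_x$ and $N$ vertices of colour $b$ in $S_{x'}$. The $N^2$ connectors between them with address $y$ have the colours $a$ and $b$ by~\eqref{eq:own}, and one of these colours appears on at least half of them. Hence one of the chosen vertices is adjacent to at least $N/2\ge\Delta+1$ of these connectors that have its own colour. This contradicts Claim~\ref{clm:Z} again.
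\end{proof}

Since bipartite graphs are tame, Proposition~\ref{prop:tame} and Fact~\ref{fact:partition} imply
\begin{equation}\label{eq:chi}
\chi(H)=2r+1\,.
\end{equation}

\subsection{Constructions}
As in~\cite{LR} we use the following result of Brandt~\cite{Br}.

\begin{prop}\label{prop:brandt}
The quotients $d/p$ for which there is a triangle-free $d$-regular graph on $p$ vertices with independence number $d$ are dense in $(0,\frac13)$.
\end{prop}

\begin{cor}\label{cor:lower}
If $\delta\le\frac1{3r\beta}$, then $\RT(n,\delta n,H)\ge\bigl(\frac{r-1}r+\beta\delta-o(1)\bigr)\frac{n^2}2$. If $\delta\ge\frac1{2r\beta}$, then $\RT(n,\delta n,H)\ge\bigl(\frac{2r-1}{2r}-o(1)\bigr)\frac{n^2}2$.
\end{cor}

\begin{proof}
Let $\eps>0$ be small and take an $\cF$-free graph $L$ with $\beta'=v(L)/\alpha(L)>(1-\eps)\beta$.

For the first bound choose a graph $R$ as in Proposition~\ref{prop:brandt} with $(1-\eps)r\beta'\delta<d/p<r\beta'\delta$. The join of $r$ copies of $R[L]$ is $H$-free by Fact~\ref{fact:tame} and Proposition~\ref{prop:tame}. It has $n=rp\,v(L)$ vertices, its independence number is $d\alpha(L)<\delta n$, and its minimum degree is at least
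\[
\tfrac{r-1}{r}n+d\,v(L)\ge\bigl(\tfrac{r-1}{r}+(1-\eps)^2\beta\delta\bigr)n\,.
\]
Balanced blow-ups of $R$ have the same properties as $R$. Using them and adding boundedly many isolated vertices we reach every large $n$.

For the second bound let $t$ be maximal with $2rt\,v(L)\le(1-2\eps)n$. The join of $2r$ copies of $tL$ is a join of $r$ copies of the tame graph $K_2[tL]$, and so it is $H$-free. Its independence number is $t\alpha(L)<\frac{1-2\eps}{1-\eps}\delta n$. On the remaining vertices we place a triangle-free graph with independence number $o(n)$. As $H$ is connected and contains triangles, no copy of $H$ arises. The edge density is at least $\frac{2r-1}{2r}-O(\eps)$.
\end{proof}

\section{Large independence number}\label{sec:large}

Part (ii) of Theorem~\ref{thm:transfer} follows from Corollary~\ref{cor:lower},~\eqref{eq:chi}, and the Erd\H{o}s-Stone theorem. For part (iii) we use the stability theorem of Erd\H{o}s and Simonovits~\cite{Si}. By~\eqref{eq:chi} it provides for every $\xi>0$ some $\eps>0$ such that every sufficiently large $H$-free graph with at least $(\frac{2r-1}{2r}-\eps)\frac{n^2}2$ edges differs from a balanced complete $2r$-partite graph in at most $\xi n^2$ pairs. The dependence of $\eps$ on $\xi$ is effective (see, e.g.,~\cite{Fu}).

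\begin{proof}[Proof of Theorem~\ref{thm:transfer}(iii)]
Set $\gamma=1/(8rh)$ and $\xi=\gamma\min(\eta,\gamma)/4$, and take the corresponding $\eps$. Suppose that $\beta\delta\le\frac1{2r}-\eta$ and that $G$ is a large $H$-free graph with $\alpha(G)<\delta n$ and at least $(\frac{2r-1}{2r}-\eps)\frac{n^2}2$ edges. Let $A_1,\dots,A_{2r}$ be the classes given by stability. Call a vertex \emph{good} if it has at most $\gamma n$ non-neighbours outside its class. All but at most $2\xi n/\gamma=\min(\eta,\gamma)n/2$ vertices are good. So $A_1$ has more than $\beta\delta n+h$ good vertices, and by Fact~\ref{fact:packing} they span some $MF_i$.

By Fact~\ref{fact:partition} we can split $H$ into $2r$ sets such that the first induces $MF_i$ together with isolated vertices, while the others are independent. Starting from the copy of $MF_i$ we embed these sets into $A_1,\dots,A_{2r}$, one vertex at a time. Each time we pick a new good vertex adjacent to all earlier ones in other classes. There are always at least $\frac n{2r}-(h+1)\gamma n-h-1>0$ choices, and thus $G$ contains $H$, a contradiction.
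\end{proof}

\section{Small independence number}\label{sec:small}

\subsection{Overview}
It remains to prove the upper bound in Theorem~\ref{thm:transfer}(i). We follow the general plan of~\cite{LR}. After a reduction to graphs with minimum degree at least $\frac{r-1}rn$, the regularity lemma yields a partition into $r$ sparse classes. If a vertex had noticeably more than $\beta\delta n$ well-behaved neighbours in its own class, it would be the apex of some $D_i$, and this copy would extend to $H$. The vertices that are not well-behaved miss more edges between the classes than they gain within them.

All constants below are obtained from explicit inequalities and from the regularity lemma, so they can be computed from $H$, $r$, and $\Delta$. We repeatedly use that a graph with more than $Dm$ vertices and independence number at most $m$ has chromatic number greater than $D$, and hence has a subgraph with minimum degree at least $D$.

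\subsection{Coarse structure}
The first lemma serves to embed trees with large common neighbourhoods, a step that goes back to~\cite{EHSS}.

\begin{lemma}\label{lem:tree}
Let $T$ be a tree on $s\ge2$ vertices, let $p>0$, and let $J$ be a graph with minimum degree at least $2s^2(4/p)^s$. Suppose that with every edge of $J$ we associate an event of probability at least $p$ in a finite probability space. Then there is a copy of $T$ in $J$ such that the events of all its edges occur simultaneously with probability at least $\frac12(p/4)^s$.
\end{lemma}

\begin{proof}
Choose a random homomorphism $T\to J$ by placing a root with probability proportional to the degree and placing each child at a uniformly random neighbour of its parent. It fails to be injective with probability at most $\frac12(p/4)^s$.

Fix an outcome $\omega$, let $J_\omega$ consist of the edges whose events occur, and write $e(J_\omega)=q\,e(J)$. Repeatedly delete from $J_\omega$ a vertex $v$ whose current degree is less than $\frac q4d_J(v)$. At most $\frac q2e(J)$ edges are lost. So the root is placed in the remaining graph with probability at least $q/2$, and every further step stays there with probability at least $q/4$. Thus $T$ is mapped into $J_\omega$ with probability at least $(q/4)^s$. By convexity the average of this over $\omega$ is at least $(p/4)^s$. Discarding the non-injective maps, we find the desired copy.
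\end{proof}

We also need a theorem of L\"uders and Reiher~\cite[Theorem~1.7]{LRw}.

\begin{thm}\label{thm:weighted}
Let $r\ge2$ and let the pairs of a $t$-element set have weights in $\{0,1,2\}$ such that the total weight at every element exceeds $\frac{6r-8}{3r-1}t$. Suppose that for no $b\in[r]$ there are $2r+1-b$ elements, all pairs of which have positive weight, containing $b$ elements, all pairs of which have weight $2$. Then the set can be partitioned into $r$ classes within which all weights are zero.
\end{thm}

\begin{prop}\label{prop:coarse}
For every $\eta>0$ there is $\delta>0$ such that every sufficiently large $H$-free graph $G$ on $n$ vertices with minimum degree at least $\frac{r-1}rn$ and $\alpha(G)\le\delta n$ has a partition $V(G)=A_1\cup\dots\cup A_r$ with $\sum_ie(A_i)\le\eta n^2$.
\end{prop}

\begin{proof}
Let $T$ be a tree on $s\ge h$ vertices that contains all forests on at most $h$ vertices. Put
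\[
\theta=\min\bigl(\tfrac\eta2,\tfrac1{12r^2}\bigr)\,,\qquad c=\tfrac12(\theta^r/4)^s\,,\qquad\text{and}\qquad\xi=\tfrac{c^{2r}}{8r}\,.
\]
The degree form of the regularity lemma~\cite[Theorem~1.10]{KS} yields a partition $V_0\cup V_1\cup\dots\cup V_t$ of $V(G)$ and a spanning subgraph $G'$ with the following properties. The number $t$ is bounded in terms of $\xi$, we have $|V_0|\le\xi n$, and the clusters $V_1,\dots,V_t$ are of equal size and independent in $G'$. Every vertex loses at most $(\theta+\xi)n$ edges in passing to $G'$. Every pair $(V_i,V_j)$ of clusters is $\xi$-regular in $G'$, with a density $d_{ij}$ that is zero or exceeds $\theta$. We take $\delta$ sufficiently small in terms of $c$ and the bound on $t$.

Give $ij$ the weight $0$ if $d_{ij}=0$, the weight $2$ if $d_{ij}>\frac12+\theta$, and the weight $1$ otherwise. For every $i$ we have $\sum_jd_{ij}\ge(\frac{r-1}r-\theta-2\xi)t$. So the total weight at $i$ is at least $2(\frac{r-1}r-4\theta)t>\frac{6r-8}{3r-1}t$. If the other hypothesis of Theorem~\ref{thm:weighted} holds, we obtain $r$ unions of clusters that are independent in $G'$. After adding $V_0$ to one of them they span altogether at most $2\theta n^2\le\eta n^2$ edges of $G$, as desired.

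Suppose, therefore, that $a=2r+1-b$, that $d_{ij}>\theta$ for $i<j\le a$, and that $d_{ij}>\frac12+\theta$ for $i<j\le b$. We process $V_a,\dots,V_1$ in this order, selecting $s$ vertices from each cluster. For an unprocessed cluster $V_j$ let $W_j$ be the set of its vertices that are adjacent in $G'$ to all vertices selected so far. Each cluster will shrink these sets by a factor of at least $c$, so that always $|W_j|\ge c^{2r}|V_j|$. By regularity, when we are at $V_i$, at least half of the vertices of $W_i$ are \emph{typical}, in the sense of having at least $(d_{ij}-\xi)|W_j|$ neighbours in $W_j$ for all $j<i$.

If $i>b$, we select $s$ typical vertices one after another, updating the sets $W_j$ each time. This retains a proportion of at least $(\theta/2)^s\ge c$ of each of them. If $i\le b$, any two typical vertices have at least $\theta|W_j|$ common neighbours in $W_j$ for all $j<i$. So they are both adjacent to all entries of a random element of $\prod_{j<i}W_j$ with probability at least $\theta^r$. As $\delta$ is small, the typical vertices span a subgraph of $G$ whose minimum degree suffices for Lemma~\ref{lem:tree}. We obtain a copy of $T$ that has at least $c|W_j|$ common neighbours in each $W_j$, and we select its vertices.

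In the end we have found the join of $b$ copies of $T$ and $a-b=2(r-b)+1$ sets of size $s$. By the last part of Fact~\ref{fact:partition} this graph contains $H$, which is a contradiction.
\end{proof}

\subsection{Counting edges}

\begin{prop}\label{prop:mindeg}
There is $\delta_*>0$ such that every sufficiently large $H$-free graph $G$ on $n$ vertices with minimum degree at least $\frac{r-1}rn$ and $\alpha(G)\le m\le\delta_*n$ satisfies
\[
e(G)\le\frac{r-1}{r}\cdot\frac{n^2}2+\frac{n}{2}(\beta m+h)\,.
\]
\end{prop}

\begin{proof}
Put $\gamma=1/(12rh)$, $\eta=\gamma^2/4$, and $\mu=\beta m+h$. Choose $\delta_*$ so small that Proposition~\ref{prop:coarse} applies to $\eta$ and that $\mu\le\gamma n/2$ holds for large $n$. Take a partition $V(G)=A_1\cup\dots\cup A_r$ minimising $\sum_ie(A_i)$, and let $\bar e$ be the number of non-adjacent pairs of vertices from different classes. We have
\begin{equation}\label{eq:count}
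e(G)=\frac{r-1}{r}\cdot\frac{n^2}2-\frac12\sum_i\Bigl(|A_i|-\frac nr\Bigr)^2-\bar e+\sum_ie(A_i)\,.
\end{equation}
The minimum degree condition and $\sum_ie(A_i)\le\eta n^2$ imply $\bar e\le\eta n^2$ as well as $\bigl||A_i|-\frac nr\bigr|\le\gamma n$ for all $i$.

Write $d_j(v)$ for the number of neighbours of $v$ in $A_j$. If $v\in A_i$ and $j\ne i$, then $d_j(v)\ge d_i(v)$ by the choice of the partition. As $v$ has at most $n/r$ non-neighbours, it follows that
\begin{equation}\label{eq:local}
d_j(v)\ge\tfrac12\bigl(|A_i|+|A_j|-\tfrac nr\bigr)\ge\tfrac n{3r}\,.
\end{equation}
Call a vertex \emph{good} if it has at most $\gamma n$ non-neighbours outside its class, and let $B$ be the set of all other vertices. Then $\bar e\ge\frac12\gamma n|B|$, whence $|B|\le\gamma n/2$.

\begin{clm}
Every vertex has at most $\mu$ good neighbours in its own class.
\end{clm}

\begin{proof}
Suppose this fails for some $v\in A_1$, say. By Fact~\ref{fact:packing} there is a copy of some $D_i$ in $A_1$ with apex $v$ whose other vertices are good. We embed the $r$ forests of Fact~\ref{fact:partition} one after another into the good vertices of $A_1,\dots,A_r$. In $A_1$ we only need to avoid $D_i$. In each later class we use vertices adjacent to everything embedded before, and by~\eqref{eq:local} there are at least $\frac n{3r}-h\gamma n-|B|\ge\frac n{6r}$ candidates. So in every step we have more than $hm$ vertices at our disposal. They span a subgraph with minimum degree at least $h$, which contains the required forest. Thus $G$ contains $H$, a contradiction.
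\end{proof}

The claim yields
\[
\sum_ie(A_i)\le\tfrac12(n-|B|)\mu+|B|\mu+\tfrac12|B|^2
\le\tfrac12n\mu+\tfrac12\gamma n|B|\le\tfrac12n\mu+\bar e\,,
\]
and~\eqref{eq:count} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:transfer}(i)]
Let $\delta_0=\min\bigl(\delta_*^2,\frac1{3r(\Delta+1)}\bigr)$ and $\delta\le\delta_0$. The lower bound is given by Corollary~\ref{cor:lower}. For the upper bound we remove the minimum degree condition as in~\cite{LR}. Let $G$ be a large $H$-free graph on $n$ vertices with $\alpha(G)<\delta n$. It suffices to show that no set $X\subseteq V(G)$ satisfies
\begin{equation}\label{eq:X}
e(X)>\frac{r-1}{r}\cdot\frac{|X|^2+|X|}2+\frac n2(\beta\delta n+h)\,.
\end{equation}
If $X$ is a minimal such set, then $G[X]$ has minimum degree at least $\frac{r-1}r|X|$. Moreover, $|X|^2\ge2e(X)>\delta n^2$, so that $X$ is large and $\delta n\le\sqrt\delta\,|X|\le\delta_*|X|$. Now Proposition~\ref{prop:mindeg}, applied to $G[X]$ and $m=\delta n$, contradicts~\eqref{eq:X}.
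\end{proof}

\section{Encoding computations}\label{sec:comp}

\subsection{Overview}
A \emph{test} consists of an integer $d\ge2$, a finite set $W$ of words in the free group on $d$ generators, and a collection $\cA$ of subsets of $W$. Given an action of this group on a finite nonempty set $\Omega$, a point $\omega$ is \emph{accepted} if $\{w\in W\colon w\omega=\omega\}\in\cA$. The \emph{value} of the test is the supremum, over all finite actions, of the proportion of accepted points. The following is proved in~\cite[Section~7]{BCLV} together with~\cite[Theorem~1.1]{BCV}.

\begin{thm}\label{thm:AL}
There is an algorithm which, given a Turing machine, outputs a test and a rational $\lambda>0$ such that the test has value $1$ if the machine halts and value at most $1-\lambda$ otherwise.
\end{thm}

The subgroup tests of~\cite{BCLV} draw one of finitely many such checks at random, and the supremum is called their sofic value. Requiring all checks of positive probability at once cannot increase the value and, by the union bound, it preserves the value $1$. This gives the form stated above.

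We convert a test first into a Tur\'an problem for \emph{subcubic} graphs, that is, graphs of maximum degree at most three. This step is a standard decoration argument. For a finite set $\cG$ of connected subcubic graphs, each having a vertex of degree three, let
\[
\tau(\cG)=\sup\Bigl\{\frac{e(Q)}{v(Q)}\colon Q\text{ is a nonempty subcubic $\cG$-free graph}\Bigr\}\,.
\]
Cycles are $\cG$-free, so $1\le\tau(\cG)\le\frac32$. The second step turns this edge density into an independence ratio. Forbidden subgraphs cannot force any edge to be present, so we need a gadget in which a vertex can be added without increasing the independence number only if it is attached in the intended way.

\subsection{From tests to subcubic graphs}

\begin{lemma}\label{lem:cubic}
Given a test, one can compute a set $\cG$ as above and an integer $C$ with the following properties. If the test has value $1$, then $\tau(\cG)=\frac32$. If its value is at most $1-\lambda$, then $\tau(\cG)\le\frac32-\lambda/C$.
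\end{lemma}

\begin{proof}
A \emph{diamond} is a $K_4$ with one edge removed, and its two vertices of degree two are its \emph{tips}. A \emph{string of length $t$} between two vertices consists of $t$ diamonds in a row, joined tip to tip by single edges, with the two outer tips joined to the given vertices. Let $Z$ consist of \emph{ports} $z_1,\dots,z_{2d}$ and, for each $t\in[2d]$, of a string of length $t$ between $z_t$ and $z_{t+1}$, where $z_{2d+1}=z_1$. The ports have degree two, all other vertices have degree three, and every automorphism of $Z$ fixes all ports.

In a subcubic graph $Q$, delete all edges neither of whose ends lies in a triangle. The components that are then isomorphic to $Z$ are the \emph{rings} of $Q$. For $s\in[d]$ put $\pi_s(Z')=Z''$ if the port $z_{2s-1}$ of the ring $Z'$ is adjacent to the port $z_{2s}$ of the ring $Z''$. This defines injective partial maps $\pi_1,\dots,\pi_d$. A vertex is \emph{successful} if it lies in a ring to which every word in $W$ can be applied, letter by letter, by means of the maps $\pi_s^{\pm1}$, and if the set of words leading back to this ring belongs to $\cA$.

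The \emph{$R$-view} of a vertex $v$ is the graph, rooted at $v$, formed by all edges with an end at distance at most $R$ from $v$. It is \emph{full} if all vertices at distance at most $R$ from $v$ have degree three. We can compute $R$ such that the $R$-view determines whether $v$ is successful. Let $\cG$ consist of the underlying graphs of all full $R$-views with an unsuccessful root. If a subcubic graph contains a full view as a subgraph, then this subgraph is the actual view of its root. So a subcubic graph is $\cG$-free if and only if all its vertices with full views are successful. Put $C=2\cdot3^{R+1}$.

Consider an action on $\Omega$, with generators acting as $\sigma_1,\dots,\sigma_d$, in which a proportion of at most $\eps$ of the points is not accepted. Take a copy $Z_\omega$ of $Z$ for every $\omega\in\Omega$, and join the port $z_{2s-1}$ of $Z_\omega$ to the port $z_{2s}$ of $Z_{\sigma_s\omega}$. This gives a cubic graph in which the ports are exactly the vertices lying in no triangle. Its rings are therefore the graphs $Z_\omega$, and the vertices of $Z_\omega$ are successful when $\omega$ is accepted. Delete the rings of the other points. A view that is still full has not changed, so the remaining graph is $\cG$-free. Hence $\tau(\cG)\ge\frac32-3\eps$, which proves the first assertion.

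Conversely, let $Q$ be subcubic and $\cG$-free with $e(Q)=(\frac32-\eps)v(Q)$, where $C\eps<1$. At most $2\eps v(Q)$ vertices have degree less than three, so all but at most $C\eps v(Q)$ vertices have full views and are successful. Extend the maps $\pi_s$ arbitrarily to permutations of the set of rings. There are at most $v(Q)/v(Z)$ rings, and at least $(1-C\eps)v(Q)/v(Z)$ of them contain a successful vertex and are thus accepted. So the value of the test is at least $1-C\eps$, and the second assertion follows.
\end{proof}

\subsection{From edges to independent sets}

\begin{prop}\label{prop:ratio}
Given $\cG$ as above, one can compute a $44$-family $\cF$ such that $\beta(\cF)=25+\tau(\cG)$.
\end{prop}

\begin{proof}
With a subcubic graph $Q$ we associate a graph $L(Q)$. For each vertex $p$ of $Q$ it has a clique $C_p=X_p\cup U_p$, where $|X_p|=20$ and $|U_p|=5$. For each edge $pq$ it has a vertex $y_{pq}$ joined to all of $X_p\cup X_q$, and it has all edges between $U_p$ and $U_q$. Finally, $y_e$ and $y_{e'}$ are adjacent whenever the distinct edges $e$ and $e'$ share a vertex. The maximum degree of $L(Q)$ is at most $44$.

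We have $\alpha(L(Q))=v(Q)$. Indeed, one vertex from each $X_p$ gives an independent set. Conversely, if $I$ is independent, then the edges $pq$ with $y_{pq}\in I$ form a matching. For each such edge, $I$ avoids $X_p\cup X_q$ and has at most one vertex in $U_p\cup U_q$. For each unmatched $p$ it has at most one vertex in $C_p$. Consequently,
\begin{equation}\label{eq:LQ}
\frac{v(L(Q))}{\alpha(L(Q))}=25+\frac{e(Q)}{v(Q)}\,.
\end{equation}

Let $g\ge4$ be an upper bound on the number of edges of the members of $\cG$, and put $\ell=45^5g$. The family $\cF$ consists of $K_{1,45}$ and of all connected graphs with at most $\ell$ vertices and maximum degree at most $44$ that are not contained in any $L(Q)$ with $Q$ subcubic and $\cG$-free. It suffices to check graphs $Q$ with at most $2\ell$ vertices here, so $\cF$ can be computed. Writing $\tau=\tau(\cG)$, we learn $\beta(\cF)\ge25+\tau$ from~\eqref{eq:LQ}.

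Assume that some $\cF$-free graph $L$ satisfies $v(L)>(25+\tau)\alpha(L)$, and choose one with as few vertices as possible. Deleting the closed neighbourhood $N[I]$ of a nonempty independent set $I$ lowers the independence number by at least $|I|$. So minimality gives $|N[I]|>(25+\tau)|I|\ge26|I|$. In particular,
\begin{equation}\label{eq:red}
\text{all degrees in $L$ are at least $26$, and $|N[\{u,v\}]|\ge53$ for distinct non-adjacent $u$, $v$.}
\end{equation}

A \emph{chart} is an injective homomorphism $\phi$ from an induced subgraph of $L$ into a graph $L(Q)$, where $Q$ is subcubic and $\cG$-free. It is a chart \emph{around} $v$ if its domain includes all vertices at distance at most three from $v$. As $L$ is $\cF$-free, every connected set of at most $\ell$ vertices is the domain of a chart. A \emph{block} is a maximal clique of $L$ with at least $24$ vertices. Every clique of $L(Q)$ that is not inside some $C_p$ has at most $23$ vertices: it is contained in a set $X_p$ together with at most three vertices $y_e$, or in a union of at most four sets $U_p$, or it consists of at most three vertices $y_e$.

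\begin{clm}\label{clm:chart}
Let $\phi$ be a chart around $v$.
\begin{enumerate}[label=\upshape(\alph*)]
\item If $\phi(v)\in C_p$, then $v$ lies in exactly one block, and this block is mapped into $C_p$.
\item If $\phi(v)=y_{pq}$, then $v$ lies in no block and has neighbours in exactly two blocks. These are mapped into $C_p$ and $C_q$, respectively.
\end{enumerate}
\end{clm}

\begin{proof}
For every vertex $p$ of $Q$ let $B_p$ be the set of all vertices at distance at most two from $v$ that are mapped into $C_p$. The closed neighbourhood of $C_p$ in $L(Q)$ has at most $25+15+3=43$ vertices, so $B_p$ is a clique by~\eqref{eq:red}. A block meeting $N[v]$ is mapped into some $C_p$ and hence equals $B_p$.

Conversely, suppose that some $x\in N[v]$ is mapped into $X_p$. At most three of the at least $27$ vertices of $N[x]$ are mapped outside $C_p$, whence $|B_p|\ge24$. A maximal clique containing $B_p$ is then a block meeting $N[v]$, so $B_p$ is itself a block.

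In case (a), every vertex of $C_p$ has at most $19$ neighbours outside $X_p$. Thus some neighbour of $v$ is mapped into $X_p$, and $B_p$ is the unique block containing $v$. In case (b), at most four neighbours of $v$ are mapped outside $X_p\cup X_q$. Since $26>4+20$, some neighbour is mapped into $X_p$ and some into $X_q$. So the blocks meeting $N[v]$ are $B_p$ and $B_q$, and neither contains $v$.
\end{proof}

It follows that the blocks are mutually disjoint and have at most $25$ vertices each. Let $Q'$ be the multigraph whose vertices are the blocks and whose edges are the remaining vertices of $L$, each joining the two blocks in which it has neighbours.

Consider a connected sub-multigraph $Q''$ of $Q'$ with at most $g$ edges. Its blocks and edges form a connected set of at most $45g$ vertices of $L$, and the vertices at distance at most four from this set are the domain of a chart into some $L(Q)$. Two blocks cannot be mapped into the same clique $C_p$, for lack of space. So Claim~\ref{clm:chart} shows that $Q''$ is isomorphic to a subgraph of $Q$. By the choice of $g$, the multigraph $Q'$ is therefore simple, subcubic, and $\cG$-free, and in particular $e(Q')\le\tau v(Q')$.

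Now take $Q''$ to be a single block $B$, mapped into $C_p$. Some $x\in B$ is mapped into $X_p$. Every neighbour of $x$ is mapped either to a vertex $y_e$, in which case it lies in no block, or into $C_p$, in which case its block is $B$. So $x$ has no neighbours in other blocks. Picking one such vertex from each block we get $\alpha(L)\ge v(Q')$. Altogether,
\[
v(L)\le25v(Q')+e(Q')\le(25+\tau)\alpha(L)\,,
\]
contrary to the choice of $L$.
\end{proof}

Theorem~\ref{thm:beta} is an immediate consequence of Theorem~\ref{thm:AL}, Lemma~\ref{lem:cubic}, and Proposition~\ref{prop:ratio}.

\begin{proof}[Proof of Theorems~\ref{thm:fixed} and~\ref{thm:slope}]
Fix $r\ge47$ and an effective enumeration of all Turing machines. For the $i^{\text{th}}$ machine compute $\cF$ and $\lambda$ by Theorem~\ref{thm:beta}, and put $\beta_i=\beta(\cF)$. Then compute a graph $H_i$ and a rational $\delta_i$ by applying Theorem~\ref{thm:transfer} with $\Delta=44$. Part (i) of that theorem is the formula claimed in Theorem~\ref{thm:slope}. An approximation of $\beta_i$ to within $\lambda/3$ would tell us whether the machine halts, so no algorithm produces such approximations.

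Now let $\delta=\frac1{53r}$, and compute the number $\eps$ which part (iii) provides for $\eta=\lambda\delta$. If the machine halts, then $\beta_i\delta=\frac1{2r}$, and part (ii) gives $f_{H_i}(\delta)=\frac{2r-1}{2r}$. Otherwise $\beta_i\delta\le\frac1{2r}-\eta$, whence $f_{H_i}(\delta)\le\frac{2r-1}{2r}-\eps$. So an approximation of $f_{H_i}(\delta)$ to within $\eps/3$ would solve the halting problem as well.
\end{proof}

\end{document}
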